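\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Limits on Quantum-Geometrical Noise from Lorentz Invariance and Newton's Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Planck scale physics has been proposed to add a variance of order $L\ell_P$ to the signal of a Michelson interferometer with arm length $L$. Such noise is bounded here for an arbitrary Poincar\'e-invariant fluctuating metric, without using a field equation. In a vacuum with causal linear response, the variance is bounded by the static force between two masses, with an optimal constant. Torsion balance data then limit the rms signal of a 40\,m instrument below 4.7\,GHz to eight Planck lengths, a variance less than $10^{-34}$ of the proposed one. Even without positive energy or causality, no invariant metric noise, classical or quantum, has a variance proportional to $L^\beta$ with $0<\beta<3$.
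\end{abstract}
\maketitle

The Planck length, $\ell_P=\sqrt{\hbar G/c^3}\simeq1.6\times10^{-35}$\,m, is far below the resolution of any instrument. Fluctuations of geometry on that scale might nevertheless be observed if they added up over a macroscopic distance. Hogan proposed that new geometrical degrees of freedom do so, and give a body at distance $L$ a transverse variance\cite{source,hogan}
\begin{equation}
\langle x_\perp^2\rangle=L\ell_P/\sqrt{4\pi}. \label{hogan}
\end{equation}
A Michelson interferometer would then show noise of this order at frequencies near $c/L$.

The Fermilab Holometer has since excluded particular shear and rotational versions of the effect.\cite{holo} The same scaling has reappeared in arguments based on entanglement entropy.\cite{vz} Existing data limit one model of that kind to between 0.1 and 3 times its nominal variance, depending on the instrument and the variant of the model,\cite{pixellon} and new instruments are designed to go further.\cite{gquest} A slower growth, as $L^{2/3}$, has also been proposed.\cite{foam}

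Perturbative gravity predicts much less noise. Vacuum gravitons give a variance of order $\ell_P^2$.\cite{jr,carney} Thermal and squeezed gravitons, and fluctuations induced by massless matter, have also been treated.\cite{fo} The closest earlier work is that of Afshordi, Freidel, von Gersdorff and Oberfrank.\cite{afgo} They express the noise of one arm through the spectral densities of the matter stress tensor, evaluate it for a massive field, and conclude that it does not accumulate with path length in an invariant vacuum. These calculations take the size of the fluctuations from Einstein's equations with known fields. They therefore leave open how much noise unknown degrees of freedom could add, which is the question raised by Eq.~(\ref{hogan}).

That question can be answered without knowing the dynamics. A mode of geometry whose zero-point motion disturbs mirrors can also be exchanged between masses, and every such exchange is attractive. The modes that fluctuate at frequency $\omega$ have a range of at least $c/\omega$, so a measurement of gravity at shorter distances limits their total strength. This idea leads below to a sharp inequality. A second inequality restricts the scaling of the noise even when the state is not a vacuum.

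Set $\hbar=c=1$, with signature $(-+++)$. Let light and free masses move in a metric $\eta_{\mu\nu}+h_{\mu\nu}$, and let the instrument respond linearly to $h$. Here $h$ is the full fluctuation about the mean, with arbitrary dynamics and statistics. Only the gauge-invariant averages $h(T)=\frac12\int h_{\mu\nu}T^{\mu\nu}d^4x$, with $\partial_\mu T^{\mu\nu}=0$, are used. There are three hypotheses.

(i) The covariance $\langle h(T)^\dagger h(T')\rangle$ is tempered, positive semidefinite, and invariant under translations and orthochronous Lorentz transformations, including reflections. The average may be quantum or classical.

(ii) The average is taken in a unique quantum ground state.

(iii) The curvature induced by a weak conserved source follows from linear response. The retarded and advanced kernels are supported in the forward and backward light cones, and they differ by the commutator, as in Kubo's formula.\cite{kubo} Static forces and tidal fields vanish at infinity.

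Let $X$ be the difference between the lengths of two perpendicular arms, read out by light returning from free mirrors. Let $S$ be its one-sided spectrum, so that $\langle X^2\rangle=\int_0^\infty S\,d\omega/2\pi$. Write the static force between point masses as $M_1M_2\,G(r)/r^2$. The first result is that \emph{under (i)--(iii), for all $L$ and $r$,}
\begin{equation}
\int_0^\infty\frac{d\omega}{2\pi}\,e^{-\omega r}S(\omega)\le\frac{8}{5\pi}\,\frac{L^2}{r^2}\,G(r), \label{main}
\end{equation}
\emph{and the constant is optimal.} The left side is the variance of $X$ averaged over a Lorentzian time window of full width $r$. \emph{At each frequency, moreover,}
\begin{equation}
S(\omega)\le\frac{e^{\omega r}G(r)}{1+\omega r}\,\min\Big\{\frac{16}{5}\omega L^2,\ \frac{56}{3\omega}\Big\}. \label{point}
\end{equation}

To compare instruments of different sizes, fix any filter $W\ge0$ and put $V(L)=\int_0^\infty W(\omega L)S(\omega)\,d\omega/2\pi$. The second result is that \emph{under (i) alone, whenever $L_-\le L\le L_+$,}
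\begin{equation}
V(L)\le760\left[V(L_-)+(L/L_+)^3\,V(L_+)\right]. \label{three}
\end{equation}
\emph{If (ii) also holds, then $V(L)\le7\,V(L_-)$.} Letting $L_-\to0$ and $L_+\to\infty$ excludes every law $V\propto L^\beta$ with $0<\beta<3$. For $\beta=1$, the choice $L_-=L/1000$, $L_+=100L$ already gives the contradiction $1\le0.836$. The scaling of Eq.~(\ref{hogan}) thus cannot hold over five decades, whatever its coefficient.

Both derivations start from the standard spectral analysis of Wigner, K\"all\'en and Lehmann,\cite{spectral} with spacelike momenta retained. By the Bochner--Schwartz theorem, the covariance is a positive matrix-valued measure in $k=(\omega,\mathbf k)$. Away from $k=0$ it decomposes over the orbits $k^2=-m^2$. Each orbit carries its invariant measure, multiplied by a positive semidefinite form on the symmetric tensors orthogonal to $k$. This form is invariant under the little group of $k$.

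For timelike $k$, Schur's lemma leaves one weight for spin two and one for the trace. For null $k$, the null rotations act unitarily on the quotient by the kernel of the form. Being unipotent, they act trivially there, so all tensors $k^{(\mu}w^{\nu)}$ with $k\cdot w=0$ lie in the kernel. What remains is the trace and helicities $\pm2$, and reflection equates the last two weights. For spacelike $k$, the traceless tensors form an irreducible representation of $SO(2,1)$. It contains $w^\mu w^\nu$ with $w$ null, which is rescaled by a boost and so has zero norm. The whole representation then lies in the kernel, and only the trace survives.

For real $T$, the contributions of $k$ and $-k$ can be combined. Hence, if the Fourier transform $\tilde T$ vanishes near $\omega=0$,
\begin{align}
\langle h(T)^2\rangle&=\sum_\gamma\int dg_\gamma(m^2)\int_{\omega>0}\frac{d^3k}{4\pi^2\omega}\,Q_\gamma, \label{rep}\\
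Q_\gamma&=(1+\gamma)\tilde T^*_{\mu\nu}\tilde T^{\mu\nu}-\gamma|\tilde T^\mu{}_\mu|^2,\nonumber
\end{align}
with $\omega^2=\mathbf k^2+m^2$. There are three positive measures: $g_1$ for helicity two, at $m^2=0$; $g_{1/2}$ for spin two, on $m^2>0$; and $g_{-1}$ for scalars, on all real $m^2$. Under (ii) only $m^2\ge0$ occurs.

The response of an arm is also standard.\cite{carney,fo} In synchronous gauge, half the round-trip delay along the axis $\mathbf e_j$ is
\[
X_j(t)=\frac14\sum_\pm\int_0^L h_{jj}\big(t\pm(L-s),s\mathbf e_j\big)\,ds .
\]
Put $\mathbf u=\mathbf k/\omega$, $z=\omega L$ and $\sigma_j=(u_j,\mathbf e_j)$. Then $k\cdot\sigma_j=0$, $\sigma_j^2=1-u_j^2$ and $\sigma_1\cdot\sigma_2=-u_1u_2$. The signal $X=X_1-X_2$ corresponds to the conserved tensor
\begin{align}
\tilde T&=a(u_1)\,\sigma_1\sigma_1-a(u_2)\,\sigma_2\sigma_2,\nonumber\\
a(u)&=\int_0^L e^{i\omega us}\cos\omega(L-s)\,ds=\frac{A(u)}{\omega(1-u^2)},\label{arm}\\
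A(u)&=\sin z+iu\,(e^{iuz}-\cos z).\nonumber
\end{align}
Thin beams are understood as a limit of Gaussian smearing, under which Eq.~(\ref{rep}) converges monotonically.

Let a bar denote the average over directions of $\mathbf u$ at fixed $v=|\mathbf u|=(1-m^2/\omega^2)^{1/2}$. Write $A_j=A(u_j)$, $B=u_1^2u_2^2$ and $D=1-u_1^2-u_2^2$, so that $\sigma_1^2\sigma_2^2=B+D$. Since $d^3k=4\pi\omega^2v\,d\omega$ after averaging, Eq.~(\ref{rep}) gives
\begin{align}
S(\omega)&=\frac2\omega\sum_\gamma\int_{m^2<\omega^2}dg_\gamma\,R_\gamma(z,v),\label{S}\\
R_\gamma&=v\omega^2\,\overline{Q_\gamma}=2N-2v\,\overline{c_\gamma\,{\rm Re}\,A_1^*A_2},\nonumber
\end{align}
where
\[
N=\int_0^v|A|^2du,\qquad c_\gamma=(1+\gamma)\frac{B}{B+D}-\gamma .
\]
For a single arm, $R_\gamma$ is replaced by $N$ in all three sectors.

Under (ii) and (iii), the same measures determine the force. That positivity makes gravity a sum of attractive Yukawa terms is known,\cite{vdv,matsui} but the normalization is needed here. In the ground state only positive frequencies occur, so Eq.~(\ref{rep}) fixes the commutator as well as the variance. One retarded response with this commutator is
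\begin{equation}
\delta h_{\mu\nu}=8\pi\sum_\gamma\int dg_\gamma\,\Delta_m*\big[(1+\gamma)T_{\mu\nu}-\gamma\eta_{\mu\nu}T^\lambda{}_\lambda\big], \label{ret}
\end{equation}
where $\Delta_m$ is the retarded Green function of $m^2-\Box$. If the integral diverges at large $m$, insert a sufficiently high power of $(m_0^2+\Box)/(m_0^2+m^2)$ with $m_0>0$. This changes $\Delta_m$ only at the origin.

By (iii), the true retarded kernel differs from that of Eq.~(\ref{ret}) by the same distribution as do the two advanced kernels. The difference is supported in both light cones, so it is a contact term. To avoid the ambiguity of kernels acting on conserved sources, apply this argument to $T^{\mu\nu}=\partial_\rho\partial_\sigma U^{\mu\rho\nu\sigma}$, where $U$ is any tensor with the symmetries of the curvature. Such sources include all second spatial derivatives of a static mass density. Outside the mass, the difference in tidal fields therefore has vanishing second derivatives, and it is zero because it decays at infinity.

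For a point mass $M$, Eq.~(\ref{ret}) gives $\delta h_{00}=(2M/r)\int e^{-mr}dg$, where $g=\sum_\gamma g_\gamma$. Let $\Gamma(\omega)$ be the weight of $g$ on $m\le\omega$. Differentiating the potential gives
\begin{equation}
G(r)=\int(1+mr)e^{-mr}dg=r^2\!\int_0^\infty\!\omega e^{-\omega r}\,\Gamma(\omega)\,d\omega . \label{force}
\end{equation}
Since $(1+x)e^{-x}$ is decreasing, so is $G(r)$, and
\begin{equation}
\Gamma(\omega)\le e^{\omega r}G(r)/(1+\omega r). \label{weight}
\end{equation}
For one arm, Eq.~(\ref{S}) becomes
\[
S_{\rm arm}(\omega)=\frac2\omega\int_0^1|A(u)|^2\,\Gamma\big(\omega\sqrt{1-u^2}\big)\,du .
\]
By uniqueness of the Laplace transform, the static force determines this spectrum completely, whatever the spins involved. An exact inverse square law gives the frequency dependence found for gravitons.\cite{carney}

For two arms the spins matter. The estimate required is that, in each sector and for $v\le1$,
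\begin{equation}
R_\gamma(z,v)\le\min\{8z^2/5,\ 28/3\}. \label{key}
\end{equation}
For $v\le1$ we have $D\ge0$, and thus $|c_\gamma|\le1$. Also $|A|\le|\sin z-iu\cos z|+|u|\le1+|u|$. Hence $R_\gamma\le4N\le28/3$.

For the other half of Eq.~(\ref{key}), write $\tilde T=\int_0^LY_s\cos\omega(L-s)\,ds$ with
$Y_s=e^{i\omega su_1}\sigma_1\sigma_1-e^{i\omega su_2}\sigma_2\sigma_2$.
The square root of $\overline{Q_\gamma}$ is a seminorm, so it suffices to show that $J_\gamma=\frac12v\,\overline{Q_\gamma(Y_s)}$ is at most $4/5$. With $p=(u_1-u_2)/\sqrt2$ and $b=\sqrt2\,\omega s$,
\begin{equation}
J_\gamma=\int_0^v(1-u^2)^2du+v\,\overline{(\gamma D-B)\cos bp}.
\end{equation}
The first term is at most $8/15$, while $v\overline D=v-\frac23v^3<\frac12$ and $v\overline B=v^5/15$. The variable $p$ is uniform on $[-v,v]$. At fixed $p$,
\[
D=1-p^2-q^2,\qquad B=\tfrac14(q^2-p^2)^2,
\]
where $q^2=(v^2-p^2)\cos^2\phi$ and $\phi$ is a uniform angle.

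For $\gamma=1/2$, taking absolute values gives $J_{1/2}\le\frac32v-v^3+\frac4{15}v^5$. The maximum on $[0,1]$ is at $v^2=3/4$, and equals $9\sqrt3/20<4/5$.

For $\gamma=-1$, the mean of $D$ at fixed $p$ is $1-(v^2+p^2)/2$. It is nonnegative and decreases with $|p|$, so it is a positive mixture of indicator functions of symmetric intervals. Because $(\sin x)/x\ge-1/\pi$, it follows that $\overline{D\cos bp}\ge-\overline D/\pi$. Thus $J_{-1}\le\frac8{15}+\frac1{2\pi}+\frac1{15}<\frac45$.

For $\gamma=1$ we have $v=1$, and the mean of $D-B$ at fixed $p$ is
\[
\mu(p)=(13-2p^2-19p^4)/32,\qquad\int_0^1\mu\,dp=\frac4{15}.
\]
Hence $J_1=\frac45-\int_0^1\mu\psi\,dp$, with $\psi(p)=1-\cos bp$. Put $I=\int_0^{3/4}\psi\,dp$. Averaging the inequality $\psi(p)\le2\psi(x)+2\psi(p-x)$ over $p/4\le x\le3p/4$ gives $\psi(p)\le8I/p\le64I/7$ on $[7/8,1]$. The function $\mu$ is decreasing and concave on $[0,1]$, with $\mu(3/4)>1/7$, $\mu(7/8)>0$ and $\mu(1)=-1/4$. Its negative part is therefore confined to $[7/8,1]$, and has integral at most $1/64$. So
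\[
\int_0^1\mu\psi\,dp\ge\frac I7-\frac1{64}\cdot\frac{64I}7=0,
\]
which completes the proof of Eq.~(\ref{key}).

Equations (\ref{S}) and (\ref{key}) now give
\begin{equation}
S(\omega)\le\Gamma(\omega)\min\{16\omega L^2/5,\ 56/(3\omega)\}. \label{SG}
\end{equation}
With Eq.~(\ref{weight}) this is Eq.~(\ref{point}). Integrating the first bound against $e^{-\omega r}$ and using Eq.~(\ref{force}) gives Eq.~(\ref{main}). In linearized general relativity, $g$ is a point mass of weight $G$ in the sector $\gamma=1$. There $J_1=4/5$ at $b=0$, so $R_1/z^2\to8/5$ as $z\to0$. The ratio of the two sides of Eq.~(\ref{main}) then tends to one as $L/r\to0$, and the constant cannot be lowered.

To prove Eq.~(\ref{three}), drop (ii) and (iii). From Eq.~(\ref{S}),
\[
V(L)=\frac1\pi\sum_\gamma\int dg_\gamma\int_0^\infty\frac{dz}{z}\,W(z)R_\gamma(z,v),
\]
where $v^2=1-m^2L^2/z^2$, and $R_\gamma=0$ if this is negative. The arm length enters only through $v$. It is therefore enough to prove the inequality for $R_\gamma$ at fixed $z$ and $m^2$. For $m^2=0$ there is no dependence on $L$.

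For spin two, let $\chi=B/(B+D)$, so that $|c_{1/2}|=|3\chi-1|/2\le(1+\chi)/2$. If $\varphi$ is the azimuth about $\mathbf e_1$, then $u_2^2\le(1-u_1^2)\cos^2\varphi$ and $u_1^2\le1-u_2^2$. Hence $\chi\le\cos^2\varphi$, and the mean of $|c_{1/2}|$ at fixed $u_1$ is at most $3/4$. The same is true at fixed $u_2$. Using $2|A_1A_2|\le|A_1|^2+|A_2|^2$ in Eq.~(\ref{S}) yields
\begin{equation}
N/2\le R_{1/2}\le7N/2 . \label{two}
\end{equation}

For scalars, $R_{-1}=v\,\overline{|A_1-A_2|^2}$. Expand $A(vx)=\sum_l\alpha_lP_l(x)$ in Legendre polynomials. The addition theorem gives
\[
R_{-1}=2v\sum_{l\ge1}\frac{1-P_l(0)}{2l+1}\,|\alpha_l|^2 .
\]
Since $-\frac12\le P_l(0)\le\frac38$ for $l\ge1$, we have for every $v$
\begin{equation}
\tfrac54K\le R_{-1}\le3K,\quad K=\min_{A_0\in\mathbb C}\frac12\int_{-v}^v|A-A_0|^2du . \label{zero}
\end{equation}
Both $N$ and $K$ increase with $v$, and for $m^2>0$, $v$ decreases with $L$. So for all $m^2\ge0$, the value of $R_\gamma$ at $L$ is at most seven times its value at $L_-$. This proves the statement for a vacuum.

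There remain the scalars with $m^2<0$, for which $v>1$. Put $\theta=zv$ and $\Phi(v)=v^3\min\{1,\theta^2/\pi^2\}$. For $|u|\le v$,
\[
|e^{iuz}-\cos z|\le\tfrac z2\big(|u-1|+|u+1|\big)\le\theta,
\]
and the left side is also at most 2. Choosing $A_0=\sin z$ gives $K\le\pi^2\Phi/3$.

For a lower bound, note that $K=\frac12v^3\int_{-1}^1|y|^2dx$, where $y(x)$ is $xe^{i\theta x}$ plus an affine function. A second difference with step $\delta\le1/2$ removes the affine part and leaves
\[
2e^{i\theta x}\,[\,x(\cos\theta\delta-1)+i\delta\sin\theta\delta\,].
\]
Its $L^2$ norm on $|x|\le1/2$ is at most four times that of $y$ on $[-1,1]$. Therefore
\[
32K/v^3\ge\tfrac13(1-\cos\theta\delta)^2+4\delta^2\sin^2\theta\delta .
\]
For $\theta\ge2\pi$, take $\delta=\pi/\theta$, so that the right side is $4/3$. For $\theta\le2\pi$, take $\delta=1/2$, so that it is $\frac23(1-\cos\frac\theta2)(2+\cos\frac\theta2)$. This is at least $4/3$ for $\theta\ge\pi$, and at least $4\theta^2/3\pi^2$ for $\theta\le\pi$. Thus $K\ge\Phi/24$, and by Eq.~(\ref{zero}),
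\begin{equation}
\tfrac5{96}\,\Phi(v)\le R_{-1}\le\pi^2\,\Phi(v). \label{space}
\end{equation}

Let $v_\pm$ be the values of $v$ at $L_\pm$, so that $1\le v_-\le v\le v_+$. If $v^2\le5/3$, then $\Phi(v)\le v^5\Phi(1)\le4\Phi(v_-)$. Otherwise $v^2\le\frac52(v^2-1)\le\frac52(L/L_+)^2v_+^2$, and
\[
\Phi(v)\le(v/v_+)^3\Phi(v_+)\le4(L/L_+)^3\Phi(v_+).
\]
Since $4\cdot96\pi^2/5<760$, Eq.~(\ref{three}) follows. The excluded interval of exponents cannot be extended to either endpoint. For a bandpass filter, gravitons give a constant $V$, and by Eq.~(\ref{space}) a scalar with one negative value of $m^2$ gives $V$ of order $L^3$ at large $L$.

Excited states break Lorentz invariance, but their noise costs energy. Suppose that (i)--(iii) hold in the vacuum, and in addition that the commutator of $h$ is a $c$-number, so that $h$ is a generalized free field. Pass $X$ through a filter with gain $|f|\le1$ that vanishes outside $\omega_1\le|\omega|\le\omega_2$. For an instrument at $\mathbf x$, the output is $\hat a(\xi_{\mathbf x})+\hat a^\dagger(\xi_{\mathbf x})$, where $\xi_{\mathbf x}$ is a one-particle vector. Its mean square exceeds the vacuum value by $2\langle\hat a^\dagger\hat a\rangle+2\,{\rm Re}\langle\hat a\hat a\rangle$. The last term contains only frequencies of at least $2\omega_1$, and drops out on averaging over time.

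The operator $\int d^3x\,|\xi_{\mathbf x}\rangle\langle\xi_{\mathbf x}|$ is diagonal in $\mathbf k$. At each $\mathbf k$ it has rank one in the mass and spin labels. By the Cauchy--Schwarz inequality it is at most $C(\mathbf k)$ times the one-particle energy, where Eq.~(\ref{rep}) gives
\[
C(\mathbf k)=2\pi\sum_\gamma\int dg_\gamma\,|f|^2\frac{Q_\gamma}{\omega^2}\le\frac{8\pi L^2\,\Gamma(\omega_2)}{\omega_1^2}.
\]
The last step uses $Q_\gamma\le4L^2$, which follows from $|a(u)|\le L$ and $|c_\gamma|\le1$. Second quantization preserves the operator inequality. Average the position of the instrument over any region, and let $\rho$ be the total excitation energy divided by its volume. The mean excess then obeys
\begin{equation}
\langle X^2\rangle_{\rm excess}\le16\pi\,\Gamma(\omega_2)\,\rho L^2/\omega_1^2 . \label{energy}
\end{equation}
This extends the familiar energy limit on gravitational wave backgrounds\cite{hfgw} to any spectrum of masses and couplings.

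The experimental input for these bounds already exists. The attraction between gold spheres a few millimeters apart agrees with Newton's law at about the ten percent level, and the inverse square law has been tested down to $52\,\mu$m.\cite{torsion} The finite size of a sphere only enhances each Yukawa term. A conservative summary is that $G(r)\le2G$ at $r=1$\,cm. This takes the test masses to be in the regime of linear response, and their attraction not to be canceled by a separate repulsive force. Equation (\ref{weight}) then gives $\Gamma\le eG$ up to $\Omega=1/r$, a frequency just above 4.7\,GHz. Integrating Eq.~(\ref{SG}), for $\Omega^2L^2\ge35/6$,
\begin{equation}
\int_0^\Omega\frac{d\omega}{2\pi}\,S\le\frac{14e}{3\pi}\,\ell_P^2\left[1+\ln\frac{6\Omega^2L^2}{35}\right].
\end{equation}

For the 40\,m arms of the Holometer the right side is below $64\,\ell_P^2$, whereas Eq.~(\ref{hogan}) gives $7\times10^{35}\,\ell_P^2$. The ratio is less than $10^{-34}$, and no spectral shape has been assumed. The limit also applies to the correlation between two such instruments, since a cross spectrum cannot exceed the geometric mean of the two auto spectra. A cosmic background of excitations does not close the gap. With $\rho=10^{-26}$\,kg\,m$^{-3}$, about the critical density, Eq.~(\ref{energy}) allows less than $4\times10^{-45}$\,m$^2$ between 1\,MHz and 4.7\,GHz. That is about $2\times10^{-11}$ of Eq.~(\ref{hogan}).

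These results do not replace direct searches, because several proposals lie outside hypothesis (i) as they are formulated. Hogan's position operators are not derived from a metric,\cite{hogan} the fluctuations of Verlinde and Zurek are attached to a chosen causal diamond,\cite{vz} and the scalar model of those fluctuations selects a rest frame.\cite{pixellon} Equation (\ref{three}) shows that some such feature is unavoidable: no completion of these proposals can reproduce their scaling as the linear response to a single invariant metric.

A null result in the coming experiments is thus required by every vacuum that satisfies the three hypotheses and gives the observed force of gravity. A confirmed geometrical signal near the level of Eq.~(\ref{hogan}) would mean that one of those premises is false. If its variance also grew linearly over five decades of arm length, either Poincar\'e invariance of the state or the description of light and mirrors by one weakly fluctuating metric would have to be given up.

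\end{document}
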